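\documentclass[12pt]{amsart}

\usepackage{amsmath, amssymb, amsthm}
\usepackage{fullpage}

\newcommand{\sSet}{\mathcal{S}\mathrm{et}_{\Delta}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\lc}{\mathtt{c}}
\newcommand{\lf}{\mathtt{f}}
\newcommand{\pp}{\mathbin{\widehat{\otimes}}}
\DeclareMathOperator{\sk}{sk}
\DeclareMathOperator{\Hom}{Hom}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}

\begin{document}

\title{Horn fillers for higher Segal spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that, for every $d$, the $d$-Segal spaces of Dyckerhoff and Kapranov are presented by simplicial sets with horn fillers, in the way that Segal spaces are presented by quasi-categories. Such presentations were known for $d\leq 2$. The proofs rest on a right cancellation theorem for the corresponding anodyne maps.
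\end{abstract}
\maketitle

\section{Introduction}
\label{sec:intro}

Recall from \cite{DK,P} that for $n>d\geq 1$ the $d$-dimensional cyclic polytope with vertices $0,\ldots,n$ has a {\em lower} and an {\em upper} triangulation. We view these as subcomplexes
\[
L^n_d\subset \Delta^n \qquad\text{and}\qquad U^n_d\subset \Delta^n .
\]
Their maximal faces are the $(d+1)$-element subsets $\sigma\subset [n]$ such that every $j\notin\sigma$ has an even, respectively odd, number of elements of $\sigma$ above it.

We regard a simplicial set $K$ as a levelwise discrete simplicial space, and write $Z(K)$ for the space of maps from $K$ to a simplicial space $Z$. A Reedy fibrant $Z$ is {\em lower $d$-Segal} if $Z(\Delta^n)\to Z(L^n_d)$ is a weak equivalence for all $n>d$. It is {\em upper $d$-Segal} if the same holds for $U^n_d$, and {\em two-sided $d$-Segal} if both conditions hold. The lower $1$-Segal spaces are the Segal spaces. The two-sided $2$-Segal spaces underlie Hall algebras and incidence algebras \cite{DK,GKT}. Larger values of $d$ occur in algebraic $K$-theory \cite{P} and in the theory of partial groups \cite{HL}.

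For small $d$ one can replace simplicial spaces by simplicial sets, and the Segal condition by the existence of horn fillers. This is due to Joyal and Tierney for $d=1$. For $d=2$ it is due to Feller, whose {\em quasi-2-Segal sets} have fillers for the horns that omit two cyclically non-adjacent faces.

\begin{theorem}[\cite{JT,F1}]
\label{thm:known}
The quasi-categories, and likewise the quasi-2-Segal sets, are the fibrant objects of a model structure on $\sSet$ whose cofibrations are the monomorphisms. These model structures are Quillen equivalent to those for complete Segal spaces and complete $2$-Segal spaces respectively.
\end{theorem}

To the best of our knowledge, the problem of finding such a presentation has remained open for every $d\geq 3$. We solve it here for all $d$, in the lower, upper and two-sided cases.

For $C\subset [n]$ put
\[
\Lambda^n[C]=\bigcup_{i\in C}\partial_i\Delta^n .
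\]
This is the union of the faces of $\Delta^n$ which do not contain $C$. Its {\em word} has $n+1$ letters, the $i$-th being $\lc$ if $i\in C$ and $\lf$ otherwise. Subwords need not be contiguous. We call $\Lambda^n[C]\subset\Delta^n$ a {\em lower $d$-Segal horn} if its word has an alternating subword of length $d+2$ ending in $\lc$, and an {\em upper $d$-Segal horn} if it has one ending in $\lf$. In the two-sided case we allow both kinds.

From now on we fix $d\geq 1$ and one of the three cases, and we drop the adjective. We put
\[
k=\lceil d/2\rceil \ \text{ in the lower case},\qquad k=\lfloor d/2\rfloor\ \text{ in the other two}.
\]
A {\em $d$-Segal fibration} is a map in $\sSet$ with the right lifting property against the $d$-Segal horns. A simplicial set $X$ is a {\em quasi-$d$-Segal set} if $X\to\Delta^0$ is such a map. We recover quasi-categories in the lower case with $d=1$, and Feller's notion in the two-sided case with $d=2$.

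Given a map $g\colon Z\to Z'$ of simplicial spaces and a map $u\colon K\to K'$ in $\sSet$, write
\[
\langle u,g\rangle\colon Z(K')\to Z(K)\times_{Z'(K)}Z'(K')
\]
for the induced map. A Reedy fibration $g$ is a {\em $d$-Segal map} if $\langle u,g\rangle$ is a trivial Kan fibration whenever $u$ is the inclusion of one of the triangulations under consideration. A Reedy fibration $g$ is a {\em cover} if $\langle \partial\Delta^n\subset\Delta^n,g\rangle$ is surjective for $n<k$ and a trivial Kan fibration for $n\geq k$. Between Segal spaces, the covers are the Reedy fibrations which are surjective on objects and fully faithful. The {\em $q$-th row} of $Z$ is the simplicial set $[n]\mapsto (Z_n)_q$. Our first result is the following.

\begin{theorem}
\label{thm:rows}
\leavevmode
\begin{enumerate}
\item A simplicial set is a quasi-$d$-Segal set if and only if it is the zeroth row of a $d$-Segal space. A map in $\sSet$, with arbitrary codomain, is a $d$-Segal fibration if and only if it is the zeroth row of a $d$-Segal map.
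\item The zeroth row functor induces an equivalence from the $\infty$-categorical localization of the category of $d$-Segal spaces at the covers to that of the category of quasi-$d$-Segal sets at the trivial Kan fibrations.
\end{enumerate}
\end{theorem}

The $d$-Segal spaces are the fibrant objects of a left Bousfield localization of the Reedy model structure. We call its weak equivalences {\em $d$-Segal equivalences}. Write $\sk$ for the $(k-1)$-skeleton, which is empty if $k=0$.

\begin{theorem}
\label{thm:model}
There is a combinatorial model structure on $\sSet$ whose weak equivalences are the $d$-Segal equivalences, and whose cofibrations are the maps $A\to B$ such that $A\sqcup_{\sk A}\sk B\to B$ is a monomorphism. It has the following properties.
\begin{enumerate}
\item The fibrant objects are the quasi-$d$-Segal sets, and the fibrations between them are the $d$-Segal fibrations.
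\item It presents the $\infty$-category of those $d$-Segal spaces $Z$ for which $Z_0,\ldots,Z_{k-1}$ are homotopy discrete.
\end{enumerate}
\end{theorem}

For quasi-categories this model structure appears in unpublished work of Joyal (see Remark 7 of \cite{C1}), and the objects in (2) are the Segal categories, up to equivalence.

The cofibrations of Theorem~\ref{thm:known} cannot be retained without changing the fibrant objects. To say this precisely, let $J$ be the nerve of the contractible groupoid on $\{0,1\}$. Call a simplicial set {\em $J$-fibrant} if it has the extension property for the inclusions
\begin{equation}
\label{eq:J}
\Delta^n\times\{0\}\cup\partial\Delta^n\times J\subset \Delta^n\times J,\qquad n\geq 0
\end{equation}
(see \cite{F2} for a horn-like form of this condition). Call a $d$-Segal space $Z$ {\em complete} if $Z(\Delta^n)\to Z(\Delta^n\times J)$ is a weak equivalence for all $n$.

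\begin{theorem}
\label{thm:complete}
\leavevmode
\begin{enumerate}
\item If $d\geq 3$, no model structure on $\sSet$ has the monomorphisms as its cofibrations and the quasi-$d$-Segal sets as its fibrant objects.
\item For every $d$ there is a model structure on $\sSet$ with the monomorphisms as its cofibrations and the $J$-fibrant quasi-$d$-Segal sets as its fibrant objects. It is Quillen equivalent to the model structure for complete $d$-Segal spaces.
\end{enumerate}
\end{theorem}

The difficulty in Theorems~\ref{thm:rows} and~\ref{thm:model} is to pass from the mere existence of fillers to their uniqueness up to a contractible choice. We do this by cancellation. A class $\cA$ of monomorphisms has the {\em right cancellation property} if, for composable monomorphisms $i$ and $j$, the conditions $i\in\cA$ and $ji\in\cA$ imply $j\in\cA$. Call a map {\em $d$-anodyne} if it lies in the saturated class generated by the $d$-Segal horns.

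\begin{theorem}
\label{thm:cancel}
If $i\colon A\to B$ and $j\colon B\to D$ are monomorphisms such that $i$ and $ji$ are $d$-anodyne, then $j$ is $d$-anodyne.
\end{theorem}

For inner anodyne maps this is Theorem 1.5 of Stevenson's paper \cite{S2}; see \cite{C2} for a second proof and \cite{B} for a dendroidal version. We take two ideas from \cite{S2}. The first is to lift along $ji$, compare the result with the given map on $B$ by a fiberwise homotopy, and extend that homotopy over $D$. The second is to use cancellation to reduce statements about pushout-products to the case of an initial vertex.

Stevenson extends his homotopy using Joyal's theorem on special outer horns. That theorem fails for $d\geq 3$, where an edge need not even be composable with an isomorphism. The new ingredient here is an asymmetric cylinder along which homotopies extend by means of $d$-Segal horns alone.

Section~\ref{sec:anodyne} constructs this cylinder, proves Theorem~\ref{thm:cancel} and draws some consequences. It also extends Feller's path space criterion to all even $d$. Section~\ref{sec:comparison} contains the proofs of Theorems~\ref{thm:rows}, \ref{thm:model} and~\ref{thm:complete}. Unexplained terminology is that of \cite{HTT}.

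\section{Higher Segal anodyne maps}
\label{sec:anodyne}

Our first goal is Theorem~\ref{thm:cancel}. Its proof uses only three properties of the $d$-Segal horns, all immediate from the definition.
\begin{itemize}
\item[(H1)] If the word of a horn has the word of a $d$-Segal horn as a subword, then the horn is $d$-Segal.
\item[(H2)] Every $d$-Segal horn has $|C|\geq k+1$. Hence $d$-anodyne maps are bijective in degrees $<k$.
\item[(H3)] The horn with word $(\lf\lc\lf)^{k+1}$ is $d$-Segal.
\end{itemize}

We shall recognize horn attachments as follows. Let $P\subset Q$ be simplicial sets, $\sigma$ an $m$-simplex of $Q$, and $C\subset[m]$ non-empty. Suppose that the faces of $\sigma$ spanned by the subsets containing $C$ are distinct, non-degenerate and outside $P$, and that $d_i\sigma\in P$ for $i\in C$. Then $P\subset P\cup\sigma$ is a pushout of $\Lambda^m[C]\subset\Delta^m$. We call this set of faces a {\em block}, with {\em top} $\sigma$ and {\em core} $C$.

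For example, if $s\notin C$ then
\begin{equation}
\label{eq:move}
\Lambda^n[C]\subset\Lambda^n[C\cup\{s\}]
\end{equation}
is a pushout of the horn whose word is obtained by deleting the $s$-th letter. So the $d$-anodyne maps are generated by the horns in which every $\lf$ belongs to one chosen alternating subword of the required kind. This explains why our definition recovers quasi-categories and quasi-2-Segal sets.

We now construct the cylinder, together with its higher dimensional versions. Let $E^q$ be the nerve of the contractible groupoid on $\{0,\ldots,q\}$. An $m$-simplex of $\Delta^n\times E^q$ is a pair $(x,\lambda)$, where $x\colon[m]\to[n]$ is monotone and $\lambda\colon[m]\to[q]$ is any function. Given $x$, call $S\subset[m]$ {\em large} if $x(S)$ has at least $k+1$ elements, and {\em small} otherwise. Declare
\[
(x,\lambda)\sim(x,\lambda')
\]
if, for each $1\leq j\leq q$, the sets $\{\lambda\geq j\}$ and $\{\lambda'\geq j\}$ are equal or both small.

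This is an equivalence relation. It is respected by simplicial operators and by monotone maps $[n]\to[n']$, because small sets remain small. It is also respected by a monotone map $\theta\colon[q]\to[q']$, because $\theta^{-1}$ takes final segments to final segments. Hence the quotients
\[
\Delta^n\otimes\Delta^q=(\Delta^n\times E^q)/{\sim}
\]
form a functor $\Delta\times\Delta\to\sSet$. We extend it to a functor $\otimes\colon\sSet\times\sSet\to\sSet$ which preserves colimits in each variable, and write $u\pp v$ for the associated pushout-product. We have $K\otimes\Delta^0=K$, so there is a natural projection $K\otimes L\to K$.

Call $(x,\lambda)$ {\em normal} if each set $\{\lambda\geq j\}$ with $j\geq1$ is large or empty. Every equivalence class has exactly one normal member, namely $(x,\min(\lambda,t))$. Here $t$ is the greatest $j\geq 1$ for which $\{\lambda\geq j\}$ is large, or $t=0$ if there is none. We identify the simplices of $\Delta^n\otimes\Delta^q$ with normal pairs.

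\begin{lemma}
\label{lem:mono}
\leavevmode
\begin{enumerate}
\item If $\sk\Delta^n\subset K\subset\Delta^n$ and $L\subset\Delta^q$, then $(K\subset\Delta^n)\pp(L\subset\Delta^q)$ is the inclusion of the subcomplex of normal pairs $(x,\lambda)$ such that $x\in K$ or the image of $\lambda$ spans a face of $L$.
\item If $u$ and $v$ are monomorphisms and $u$ is bijective in degrees $<k$, then $u\pp v$ is a monomorphism.
\item If $K$ has dimension $<k$, then $K\otimes L=K\times\pi_0L$.
\end{enumerate}
\end{lemma}

\begin{proof}
For $x\colon[m]\to[n]$ let $F_x(L)$ be the set of $m$-simplices of $\Delta^n\otimes L$ over $x$. It does not change if $\Delta^n$ is replaced by a face containing $x$. A subcomplex of a simplex is the colimit of its non-empty faces, so $K\otimes L$ is the preimage of $K$ in $\Delta^n\otimes L$. Thus the domain of the map in (1) has fiber $F_x(\Delta^q)$ over $x\in K$, and fiber $F_x(L)$ over $x\notin K$.

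If $x\notin K$ then $[m]$ is large. In this case $(x,\lambda)$ is normal exactly when $\lambda$ attains its maximum on a large set, a condition unaffected by injections $[q']\to[q]$. So for a face $\rho$ of $\Delta^q$, the set $F_x(\rho)$ consists of the normal pairs with $\lambda$ taking values in $\rho$. Each normal pair comes from a smallest such face, and passing to the colimit over the faces of $L$ gives (1).

A map $u$ as in (2) is built from the inclusions $\partial\Delta^n\subset\Delta^n$ with $n\geq k$, so (2) follows from (1). For $n<k$ all sets are small and $\Delta^n\otimes\Delta^q=\Delta^n$, which gives (3).
\end{proof}

We record a pair $(x,\lambda)$ by its {\em strings} $b_v$, for $v\in[n]$, where $b_v$ lists the values of $\lambda$ on $x^{-1}(v)$ in order. Degeneracies of normal pairs are normal. Hence a normal pair is non-degenerate in $\Delta^n\otimes\Delta^q$ exactly when no string has two equal adjacent letters.

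Call a string {\em active} if it has a non-zero letter. To {\em trim} an active string is to remove its initial $0$ and its final $0$, where present. Say that two non-degenerate simplices with $\lambda\neq0$ are {\em similar} if they agree once their active strings are trimmed.

\begin{lemma}
\label{lem:pad}
Let $\Delta^n\otimes\{0\}\subset P\subset Q\subset\Delta^n\otimes\Delta^q$ be subcomplexes. If the non-degenerate simplices of $Q$ outside $P$ form a union of similarity classes, then $P\subset Q$ is $d$-anodyne. In particular, $u\pp(\{0\}\subset\Delta^q)$ is $d$-anodyne for every monomorphism $u$.
\end{lemma}

\begin{proof}
Normality depends only on which non-zero letters occur in which strings. So the members of a similarity class are obtained from the trimmed member by freely choosing whether to add a $0$ at each end of each active string. Let $\sigma$ be the member with all these zeros added, and let $C$ be the set of its remaining positions. The class consists of the faces of $\sigma$ containing $C$. As $\{\lambda\geq1\}$ is large, there are at least $k+1$ active strings, and each contributes $\lf\lc\cdots\lc\lf$ to the word of $C$. By (H1) and (H3) this is the word of a $d$-Segal horn.

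Define the height of a class to be the number of non-empty strings plus the total length of the trimmed active strings. Let $i\in C$. Deleting the position $i$ from $\sigma$ either empties an inactive string or shortens a trimmed active string. To find the non-degenerate simplex underlying $d_i\sigma$, we must then replace $\lambda$ by some $\min(\lambda,t)$ and merge equal adjacent letters. If $t=0$ the result lies in $\Delta^n\otimes\{0\}$. If $t\geq1$, neither operation increases the height. Hence $d_i\sigma$ lies in $P$ or comes from a class of smaller height. We may therefore attach the classes as blocks, in order of increasing height.

For the last statement we may take $u$ to be $\partial\Delta^n\subset\Delta^n$. If $n<k$ the map is an isomorphism by Lemma~\ref{lem:mono}(3). If $n\geq k$ then, by Lemma~\ref{lem:mono}(1), it is an inclusion whose missing simplices are those with $x$ surjective and $\lambda\neq0$. These conditions are invariant under similarity.
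\end{proof}

Lemma~\ref{lem:pad} will let us extend homotopies. The next lemma produces them.

\begin{lemma}
\label{lem:unique}
If $u$ is $d$-anodyne then so is $u\pp(\partial\Delta^1\subset\Delta^1)$.
\end{lemma}

\begin{proof}
We may assume that $u$ is a $d$-Segal horn $\Lambda^n[C]\subset\Delta^n$. Put
\[
P=\Lambda^n[C]\otimes\Delta^1\cup\Delta^n\otimes\{0\},\qquad T=\Delta^n\otimes\{1\}.
\]
By (H2) and Lemma~\ref{lem:mono}, the map in question is $P\cup T\subset\Delta^n\otimes\Delta^1$.

Let $Q$ consist of the normal pairs such that, for some $v\in C$, the string $b_v$ has no letter $1$. This is a subcomplex containing $P$, and $Q\cap T\subset P$. Membership of $P$ and of $Q$ is invariant under similarity. So $P\subset Q$ is $d$-anodyne by Lemma~\ref{lem:pad}, and hence so is its pushout $P\cup T\subset Q\cup T$.

It remains to attach the simplices in which every $b_v$ with $v\in C$ contains a $1$. Any pair with this property is normal, by (H2). For $s\notin C$ let $r_s$ be the string $b_s$ with its final letter removed if that letter is $1$. Group the non-degenerate simplices according to the data
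\[
(b_v)_{v\in C},\qquad (r_s)_{s\notin C}.
\]
Within a group, each $b_s$ is freely chosen from $r_s$ and $r_s1$. So a group consists of the faces of a top simplex $\sigma$ which contain a core, namely all positions other than these final letters $1$. In the corresponding word, each $v\in C$ contributes at least one $\lc$ and each $s\notin C$ contributes an $\lf$. By (H1) this is the word of a $d$-Segal horn. The non-degenerate simplices of $T$ outside $Q$ form exactly one group, given by $b_v=1$ and $r_s$ empty.

Order the other groups lexicographically by the pair of total lengths
\[
\Big(\sum_{v\in C}|b_v|,\ \sum_{s\notin C}|r_s|\Big).
\]
If we delete from $\sigma$ a letter of some $b_v$ with $v\in C$, the result lies in $Q$ or has a smaller first sum. If we delete a letter of some $r_s$, the first sum is unchanged and the second decreases. So the groups can be attached as blocks in this order.
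\end{proof}

With these two lemmas we can run Stevenson's argument.

\begin{proof}[Proof of Theorem~\ref{thm:cancel}]
Let $p\colon X\to Y$ be a $d$-Segal fibration, and let $f\colon B\to X$ and $g\colon D\to Y$ satisfy $pf=gj$. By the small object argument it is enough to solve every such lifting problem. We regard $D\otimes\Delta^1$ as an object over $Y$ by means of the projection to $D$ followed by $g$. All the maps below are maps over $Y$.

As $ji$ is $d$-anodyne, there is a map $\phi\colon D\to X$ with $\phi ji=fi$. By Lemma~\ref{lem:unique} applied to $i$, there is a map $h\colon B\otimes\Delta^1\to X$ which restricts to $\phi j$ on $B\otimes\{0\}$, to $f$ on $B\otimes\{1\}$, and to the projection followed by $fi$ on $A\otimes\Delta^1$. By Lemma~\ref{lem:pad} applied to $j$, the maps $h$ and $\phi$ have a common extension $D\otimes\Delta^1\to X$. Its restriction to $D\otimes\{1\}$ is the required lift.
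\end{proof}

To draw consequences we use the following criterion, which is recalled as Proposition 2.3 of \cite{S2}.

\begin{proposition}[\cite{S1}]
\label{prop:left}
A saturated class of monomorphisms which has the right cancellation property and contains the maps $\{0\}\subset\Delta^q$ for $q\geq1$ contains all left anodyne maps.
\end{proposition}

\begin{proposition}
\label{prop:product}
Let $u$ and $v$ be monomorphisms. If $v$ is left anodyne, or if $u$ is $d$-anodyne, then $u\pp v$ is $d$-anodyne.
\end{proposition}

\begin{proof}
Suppose that $u$ is bijective in degrees $<k$, and let $\cA_u$ be the class of monomorphisms $v$ for which $u\pp v$ is $d$-anodyne. This class is saturated. The map $u\pp(v'v)$ is a pushout of $u\pp v$ followed by $u\pp v'$, and the latter is a monomorphism by Lemma~\ref{lem:mono}. So $\cA_u$ has the right cancellation property by Theorem~\ref{thm:cancel}. It contains the maps $\{0\}\subset\Delta^q$ by Lemma~\ref{lem:pad}, and hence all left anodyne maps by Proposition~\ref{prop:left}.

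For the first claim we may take $u$ to be $\partial\Delta^n\subset\Delta^n$. The case $n\geq k$ has just been treated. If $n<k$ then $u\pp v$ is an isomorphism, since $v$ is bijective on $\pi_0$.

If $u$ is $d$-anodyne then $\cA_u$ also contains $\emptyset\subset\Delta^0$, and hence $\emptyset\subset\Delta^q$ for every $q$. Suppose inductively that it contains $\partial\Delta^r\subset\Delta^r$ for $r<q$. Then it contains $\emptyset\subset\partial\Delta^q$, and by cancellation it contains $\partial\Delta^q\subset\Delta^q$. So it contains all monomorphisms.
\end{proof}

Next we relate horns to triangulations. The following statement is close to Walde's description of the higher Segal conditions by cartesian cubes \cite{W} (see also \cite{HL}). We give a direct proof.

\begin{proposition}
\label{prop:spines}
Let $\cA$ be a saturated class of monomorphisms with the right cancellation property. Then $\cA$ contains the lower $d$-Segal horns if and only if it contains $L^n_d\subset\Delta^n$ for all $n>d$. The same holds for the upper horns and $U^n_d$.
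\end{proposition}

\begin{proof}
Let $a$ be the relevant alternating word of length $d+2$, let $r+1$ be the number of its letters $\lc$, and let $T^n$ be the relevant triangulation. Form $I$ from $[n]$ by removing $0$ if $a$ begins with $\lf$, and removing $n$ if $a$ ends with $\lf$. The parity condition in Section~\ref{sec:intro} says that the maximal faces of $T^n$ are the unions of $[n]\setminus I$ with $r$ disjoint pairs of consecutive elements of $I$.

A subset of an interval with at least $2r$ elements can be covered by $r$ such pairs if and only if it does not contain $r+1$ pairwise non-adjacent elements. Necessity is clear, and so is sufficiency when $r=0$ or the interval has exactly $2r$ elements. Otherwise use induction: take the first two elements of the interval as a pair if the first belongs to the subset, and discard the first element if it does not.

It follows that $\sigma\subset[n]$ fails to be a face of $T^n$ exactly when the recursion
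\[
g_0=\min(\sigma\cap I),\qquad g_{i+1}=\min\{j\in\sigma\cap I : j\geq g_i+2\}
\]
produces a set $G=\{g_0,\ldots,g_r\}$. The subsets producing a given $G$ are those between $G$ and
\[
\overline G=G\cup\{g_0+1,\ldots,g_{r-1}+1\}\cup\{j\in[n]: j>g_r\}\cup([n]\setminus I).
\]
The word of $G$ in $\overline G$ contains $a$. Each $\overline G\setminus\{g_i\}$ is a face of $T^n$ or produces a lexicographically larger set than $G$. Attaching these blocks in decreasing lexicographic order writes $T^n\subset\Delta^n$ as a composite of pushouts of horns whose words contain $a$. This proves one implication. Note that the last step is itself a horn of dimension $n$, and that all the other horns have smaller dimension.

For the converse, assume inductively that $\cA$ contains the horns of dimension $<n$ whose words contain $a$. Applying cancellation to the composite just found shows that $\cA$ contains one such horn of dimension $n$. Now suppose that two words of length $n+1$ differ in a single position, which lies outside some occurrence of $a$. The inclusion~\eqref{eq:move} between their horns belongs to $\cA$. So if either horn inclusion belongs to $\cA$ then so does the other, by composition or by cancellation.

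It remains to see that such changes connect all words of length $n+1$ containing $a$. If $a$ occurs in positions $p_0<\cdots<p_{d+1}$ and $i$ is least with $p_i>i$, we may change the letter in position $i$ so as to replace $p_i$ by $i$. Eventually the word begins with $a$, and its remaining letters can then be changed at will.
\end{proof}

Together with Theorem~\ref{thm:cancel} this gives a description of the $d$-anodyne maps which does not mention horns. For inner anodyne maps it combines Lemma 3.5 of \cite{JT} with Stevenson's theorem.

\begin{corollary}
\label{cor:smallest}
The $d$-anodyne maps form the smallest saturated class of monomorphisms which has the right cancellation property and contains the inclusions of the triangulations under consideration. \qed
\end{corollary}

We finish this section with the path space criterion. The {\em path spaces} of a simplicial set $X$ are the simplicial sets $[n]\mapsto X([0]\star[n])$ and $[n]\mapsto X([n]\star[0])$. The case $d=2$ below is due to Feller \cite{F1}, and the version for simplicial spaces is in \cite{DK,P}.

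\begin{proposition}
\label{prop:path}
Let $d$ be even. A simplicial set $X$ is a two-sided quasi-$d$-Segal set if and only if both of its path spaces are lower quasi-$(d-1)$-Segal sets.
\end{proposition}

\begin{proof}
A horn is two-sided $d$-Segal exactly when its word has at least $d+2$ maximal runs of equal letters. Joining a horn with $\Delta^0$ adds a letter $\lf$ at the corresponding end. So the condition on the path spaces says precisely that $X$ fills those $d$-Segal horns whose words begin or end with $\lf$.

Assume this. We fill the remaining horns $u\colon\Lambda^n[C]\to X$ by induction on the number of initial letters $\lc$. The word has the form $\lc w$ and ends in $\lc$, so it has at least $d+3$ runs. First fill the restriction of $u$ to $\Lambda^n[C\setminus\{0\}]$, whose word is $\lf w$, by a simplex $\phi$.

The restriction of $s_n\phi$ to $\Lambda^{n+1}[C\setminus\{0\}]$ is compatible with the simplex $u|\partial_0\Delta^n$ placed on the vertices $1,\ldots,n$. On $\partial_0\Delta^{n+1}$ these data give a horn with word $w\lc$, which we fill by induction. We now have a map $\Lambda^{n+1}[C]\to X$. Its word is $\lc w\lf$, so it has a filler, and the last face of this filler extends $u$.
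\end{proof}

\section{Comparison with higher Segal spaces}
\label{sec:comparison}

We now prove Theorems~\ref{thm:rows}, \ref{thm:model} and~\ref{thm:complete}. For a simplicial set $X$ define a simplicial space $\widehat X$ by
\[
(\widehat X_n)_q=\Hom(\Delta^n\otimes\Delta^q,X).
\]
This imitates the functor $t^!$ of \cite{JT}, which uses $\Delta^n\times E^q$ instead. We have $\Hom(L,\widehat X(K))=\Hom(K\otimes L,X)$. The zeroth row of $\widehat X$ is $X$, and $\widehat X_n$ is discrete for $n<k$. We shall use Joyal's theorem that a left fibration over a Kan complex is a Kan fibration (Lemma 2.1.3.3 of \cite{HTT}).

\begin{lemma}
\label{lem:hat}
Let $p\colon X\to Y$ be a $d$-Segal fibration and $u\colon K\to K'$ a monomorphism. Then $\langle u,\widehat p\,\rangle$ is a left fibration, and it is a trivial Kan fibration if $u$ is $d$-anodyne. If $Y$ is a quasi-$d$-Segal set, then $\widehat p$ is a Reedy fibration between $d$-Segal spaces.
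\end{lemma}

\begin{proof}
The first statement is adjoint to Proposition~\ref{prop:product}. Suppose that $Y$ is a quasi-$d$-Segal set. Then $\widehat Y(K')\to\Delta^0$ and $\widehat X(K)\to\widehat Y(K)$ are left fibrations, so the codomain of $\langle u,\widehat p\,\rangle$ is a Kan complex. Hence $\langle u,\widehat p\,\rangle$ is a Kan fibration, and $\widehat p$ is a Reedy fibration. Applying this to $X\to\Delta^0$ and $Y\to\Delta^0$, and using Corollary~\ref{cor:smallest}, shows that $\widehat X$ and $\widehat Y$ are $d$-Segal spaces.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:rows}(1)]
Let $g$ be a $d$-Segal map. The monomorphisms $u$ for which the Kan fibration $\langle u,g\rangle$ is trivial form a saturated class, which has the right cancellation property by 2-out-of-3. This class contains the $d$-Segal horns by Proposition~\ref{prop:spines}. Surjectivity of $\langle u,g\rangle$ on vertices then says that the zeroth row of $g$ is a $d$-Segal fibration. In particular, the zeroth row of a $d$-Segal space is a quasi-$d$-Segal set.

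Conversely, let $p\colon X\to Y$ be a $d$-Segal fibration. Form the pullback
\[
g\colon Z=\widehat X\times_{\widehat Y}Y\to Y
\]
of $\widehat p$ along the inclusion of the zeroth row. The zeroth row of $g$ is $p$. For a monomorphism $u\colon K\to K'$, the map $\langle u,g\rangle$ is a pullback of $\langle u,\widehat p\,\rangle$. So it is a left fibration, and it is trivial if $u$ is $d$-anodyne. Its codomain admits a left fibration to the discrete space $\Hom(K',Y)$, and is therefore a Kan complex. Thus $g$ is a Reedy fibration, and it is a $d$-Segal map by Corollary~\ref{cor:smallest}. The statement about objects is the case $Y=\Delta^0$.
\end{proof}

The remaining comparisons depend on the following facts.

\begin{lemma}
\label{lem:equiv}
\leavevmode
\begin{enumerate}
\item A $d$-Segal equivalence is a weak equivalence in each degree $m<k$.
\item A trivial Kan fibration which is bijective in degrees $<k$ is a $d$-Segal equivalence.
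\item Let $Z$ be a Reedy fibrant simplicial space with $Z_m$ discrete for $m<k$. Then the inclusion of the zeroth row in $Z$ is a $d$-Segal equivalence.
\end{enumerate}
\end{lemma}

\begin{proof}
For (1), let $T$ be a Kan complex. The functor $Z\mapsto\mathrm{Map}(Z_m,T)$ is represented by a Reedy fibrant simplicial space, which is $d$-Segal by (H2) and Corollary~\ref{cor:smallest}. So this functor takes $d$-Segal equivalences to weak equivalences. As $T$ is arbitrary, (1) follows.

For (2), let $p\colon X\to Y$ be such a map and choose a section $s$. Then $sp$ is the identity on $\sk X$. The map
\[
(\sk X\subset X)\pp(\partial\Delta^1\subset\Delta^1)\colon X\sqcup_{\sk X}X\to X\otimes\Delta^1
\]
is a monomorphism. Lifting it against $p$ gives a map $h\colon X\otimes\Delta^1\to X$ whose ends are the identity and $sp$. The inclusion of $X\otimes\{0\}$ is $d$-anodyne by Lemma~\ref{lem:pad}, and $d$-anodyne maps are $d$-Segal equivalences by Corollary~\ref{cor:smallest}. By 2-out-of-3, the projection $X\otimes\Delta^1\to X$, the inclusion of $X\otimes\{1\}$ and the map $h$ are $d$-Segal equivalences. Hence so are $sp$ and its retract $p$.

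For (3), let $Z^{(q)}$ be the $q$-th row. Since $Z$ is Reedy fibrant, the map $Z^{(q)}\to Z^{(0)}$ induced by a vertex of $\Delta^q$ is a trivial Kan fibration. It is bijective in degrees $<k$. By (2), its section $Z^{(0)}\to Z^{(q)}$ is a $d$-Segal equivalence. Now every simplicial space is the geometric realization of its rows, and the rows form a Reedy cofibrant simplicial object. The model structure for $d$-Segal spaces is simplicial, so realization preserves levelwise $d$-Segal equivalences between such objects. This proves (3).
\end{proof}

We need two general results on model categories. The first is Smith's theorem (see \cite{Be} and Section A.2.6 of \cite{HTT}), in the following form. Let $I$ be a set of maps in a locally presentable category, and let $W$ be the preimage of the weak equivalences of a combinatorial model category under a colimit preserving functor. Suppose that $W$ contains the $I$-injective maps, and that the $I$-cofibrations in $W$ are closed under pushout and transfinite composition. Then there is a combinatorial model structure with weak equivalences $W$ and generating cofibrations $I$.

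The second is Proposition 7.15 of \cite{JT}: an adjunction is Quillen if the left adjoint preserves cofibrations and the right adjoint preserves fibrations between fibrant objects.

\begin{proof}[Proof of Theorem~\ref{thm:model}]
Let $I$ consist of the maps $\partial\Delta^n\subset\Delta^n$ for $n\geq0$ and the fold maps $\Delta^n\sqcup_{\partial\Delta^n}\Delta^n\to\Delta^n$ for $n<k$. The $I$-injective maps are the trivial Kan fibrations which are bijective in degrees $<k$. They are $d$-Segal equivalences by Lemma~\ref{lem:equiv}(2).

We identify the $I$-cofibrations. Any map $A\to B$ factors as
\[
A\to A\sqcup_{\sk A}\sk B\xrightarrow{\ e\ }B .
\]
The first factor has unique lifts against $I$-injective maps, so $A\to B$ is an $I$-cofibration exactly when $e$ is. The map $e$ is bijective in degrees $<k$. Attaching cells of dimension $\geq k$ therefore factors it as a monomorphism followed by an $I$-injective map. By the retract argument, $e$ is an $I$-cofibration exactly when it is a monomorphism.

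By Lemma~\ref{lem:equiv}(1), it follows that the $I$-cofibrations which are $d$-Segal equivalences are just the monic $d$-Segal equivalences. These are the maps which become trivial cofibrations in the model structure for $d$-Segal spaces, so they are closed under pushout and transfinite composition. Smith's theorem gives the model structure.

The $d$-Segal horns are trivial cofibrations, so every fibration is a $d$-Segal fibration. Conversely, let $p$ be a $d$-Segal fibration between quasi-$d$-Segal sets. By Lemma~\ref{lem:hat}, $\widehat p$ is a Reedy fibration between local objects, and hence a fibration in the model structure for $d$-Segal spaces. Its zeroth row $p$ therefore lifts against every monic $d$-Segal equivalence in $\sSet$. This proves (1).

The functor $X\mapsto\widehat X$ has a left adjoint $F$, which takes the external product of $K$ and $L$ to $K\otimes L$. It takes the generating monomorphisms to the maps
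\[
(\partial\Delta^n\subset\Delta^n)\pp(\partial\Delta^q\subset\Delta^q).
\]
By Lemma~\ref{lem:mono}, these are monomorphisms for $n\geq k$, and members of $I$ or isomorphisms for $n<k$. Together with the previous paragraph, this shows that $F$ is left Quillen on the model structure for $d$-Segal spaces.

Let $X$ be fibrant. The inclusion $X\to\widehat X$ is a $d$-Segal equivalence by Lemma~\ref{lem:equiv}(3). So $X=FX\to F\widehat X$ is a weak equivalence, and the counit is a retraction of it. Thus the counit is a weak equivalence, and the right derived functor of $X\mapsto\widehat X$ is fully faithful as a functor of $\infty$-categories.

It remains to find its essential image. Let $Z$ be a $d$-Segal space with $Z_m$ homotopy discrete for $m<k$. Then $\sk Z\to\sk\pi_0Z$ is a levelwise weak equivalence. Its pushout along $\sk Z\subset Z$ replaces $Z$ by a levelwise equivalent simplicial space which is discrete in degrees $<k$. The inductive construction of a Reedy fibrant replacement need not alter these degrees, because maps of discrete spaces are Kan fibrations. So we may assume that $Z$ itself is discrete in degrees $<k$. Its zeroth row $X$ is fibrant by Theorem~\ref{thm:rows}(1). By Lemma~\ref{lem:equiv}(3), both $Z$ and $\widehat X$ are fibrant replacements of $X$ in the model structure for $d$-Segal spaces. They are therefore equivalent, which proves (2).
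\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:rows}(2)]
The zeroth row of a cover is a trivial Kan fibration. If $p$ is a trivial Kan fibration between quasi-$d$-Segal sets, then $\widehat p$ is a cover. Indeed, its relative matching maps are Kan fibrations by Lemma~\ref{lem:hat}, they are surjective on vertices, and for $n\geq k$ they are trivial by Lemma~\ref{lem:mono}(2). So both functors descend to the localizations, and one composite is the identity.

Reedy trivial fibrations are covers. By Brown's factorization lemma, the localization at the covers therefore inverts all levelwise weak equivalences between $d$-Segal spaces. Let $R$ be a fibrant replacement functor in the model structure for $d$-Segal spaces. For a $d$-Segal space $Z$ with zeroth row $X$ there is a natural zigzag
\[
Z\to RZ\leftarrow RX\to R\widehat X\leftarrow\widehat X .
\]
By Lemma~\ref{lem:equiv}(3), all these maps except possibly $RX\to RZ$ are levelwise weak equivalences. We must show that this last map is inverted too.

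Define a simplicial space $Z'$ by
\[
Z'(K)=Z(K)\times_{Z(\sk K)}\Hom(\sk K,X).
\]
It is discrete in degrees $<k$ and has zeroth row $X$. If $K\subset K'$ is bijective in degrees $<k$, then $Z'(K')\to Z'(K)$ is a pullback of $Z(K')\to Z(K)$. Hence $Z'$ is a $d$-Segal space, and $X\to Z'$ is a $d$-Segal equivalence by Lemma~\ref{lem:equiv}(3). It now suffices to show that $Z'\to Z$ is inverted.

The relative matching maps of $Z'\to Z$ are bijective on vertices, and are isomorphisms for $n\geq k$. Factor $Z'\to Z$ as a levelwise weak equivalence followed by a Reedy fibration $g$. All three objects are Reedy fibrant, so the relative matching maps of $g$ are weakly equivalent to those of $Z'\to Z$. They are thus Kan fibrations which are surjective on $\pi_0$, and trivial for $n\geq k$. Hence $g$ is a cover.
\end{proof}

Finally we turn to Theorem~\ref{thm:complete}. We use the following theorem of Cisinski (Theorem 2.4.19 of \cite{Ci}). Let $\cA$ be the saturated class generated by a set of monomorphisms. Suppose that $\cA$ contains the maps~\eqref{eq:J} and is closed under cartesian pushout-product with $\{0,1\}\subset J$. Then there is a model structure on $\sSet$ whose cofibrations are the monomorphisms, and in which the fibrant objects and the fibrations between them are characterized by lifting against $\cA$. The last step below follows the pattern of \cite{JT} and of the simplicial completions studied in \cite{A}.

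\begin{proof}[Proof of Theorem~\ref{thm:complete}]
For (1), let $X$ be the union of an edge $x\to y$ and a copy of $J$ with vertices $y$ and $z$. A simplex of $X$ is a sequence $(v_0,\ldots,v_n)$ of vertices such that $v_iv_j$ belongs to
\[
E=\{xx,\ xy,\ yy,\ yz,\ zy,\ zz\}
\]
whenever $i<j$. If $d\geq3$, the word of every $d$-Segal horn contains $\lf\lc\lf\lc$. Consider a map $\Lambda^n[C]\to X$ from such a horn, with vertices $v_0,\ldots,v_n$. The horn contains every edge of $\Delta^n$ unless $C=\{i,j\}$ with $0<i<j-1$. In that case only the edge $ij$ is missing. If $v_i=x$ then $v_0=x$, and so $v_iv_j=v_0v_j\in E$. If $v_i\neq x$ then $v_{i+1}\neq x$, so $v_j\neq x$ and again $v_iv_j\in E$. Thus $X$ is a quasi-$d$-Segal set.

On the other hand, the edge $x\to y$, the constant map at $x$ and the inclusion of $J$ define a map $\Delta^1\times\{0\}\cup\partial\Delta^1\times J\to X$. It does not extend to $\Delta^1\times J$, since there is no edge $x\to z$. In a model structure whose cofibrations are the monomorphisms, every projection $K\times J\to K$ is a trivial fibration. By 2-out-of-3 the maps~\eqref{eq:J} are then trivial cofibrations, so $X$ is not fibrant.

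For (2), let $\cA$ be generated by the $d$-Segal horns and the maps~\eqref{eq:J}. To apply Cisinski's theorem it is enough to show that
\[
\Lambda^n[C]\times J\cup\Delta^n\times\{0,1\}\subset\Delta^n\times J
\]
is $d$-anodyne for each $d$-Segal horn. Describe the non-degenerate simplices of $\Delta^n\times J$ by their strings. Those outside $\Lambda^n[C]\times J$ have $b_v$ non-empty for all $v\in C$. Let $\epsilon$ be the first letter of $b_{\min C}$, and for $s\notin C$ let $r_s$ be $b_s$ with its final letter removed if that letter is $\epsilon$. Group and order these simplices as in the proof of Lemma~\ref{lem:unique}. The simplices of $\Delta^n\times\{0,1\}$ form two of the groups. Deleting a core position from the top of a group either lowers $\sum_{v\in C}|b_v|$, or preserves this sum and $\epsilon$ and lowers $\sum_{s\notin C}|r_s|$. So the other groups can be attached along $d$-Segal horns, as before. This gives the model structure.

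The model structure for complete $d$-Segal spaces is the further localization at the maps $\Delta^n\times J\to\Delta^n$. By induction over skeleta, every projection $K\times J\to K$ is a weak equivalence in it. Hence the inclusion of $\sSet$ into simplicial spaces takes $\cA$ to trivial cofibrations. Its right adjoint, the zeroth row, therefore preserves fibrations between fibrant objects, and the adjunction is Quillen.

Trivial Kan fibrations are $J$-homotopy equivalences, so they also become weak equivalences. The proof of Lemma~\ref{lem:equiv}(3) now applies with no discreteness assumption. It shows that the counit is a weak equivalence at every fibrant object.

It remains to check that the inclusion reflects weak equivalences. Let $X$ be a fibrant simplicial set and put $(Z_n)_q=\Hom(\Delta^n\times E^q,X)$. The objects $K\times E^\bullet$ are cosimplicial resolutions, and monomorphisms in $K$ induce Reedy cofibrations between them. So $Z$ is Reedy fibrant, and $Z(K)$ is the derived mapping space from $K$ to $X$. In particular $Z$ is a complete $d$-Segal space. A map in $\sSet$ which becomes a weak equivalence therefore induces equivalences on derived mapping spaces into every fibrant $X$, and so was a weak equivalence already.
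\end{proof}

\end{document}
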